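\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title[Optimal Trudinger-Moser inequalities for Aharonov-Bohm fields]{Optimal Trudinger-Moser inequalities for the Aharonov-Bohm magnetic field: the Hardy endpoint, best constants and extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lu and Yang proved a Trudinger-Moser inequality with exponent $4\pi$ for the form $\int|\nabla_{\A}u|^2+\lambda\int|u|^2|x|^{-2}$ on $\R^2$, where $\A$ is the Aharonov-Bohm potential with flux $0\le a\le\frac12$ and $\lambda>-a^2$. We prove a maximal version, in which the supremum over $\lambda$ is taken inside the integral and the dependence on $(a,\lambda)$ is optimal. It yields a sharp inequality at the endpoint $\lambda=-a^2$. There the exact growth is $\exp(4\pi|u|^2-c|u|^{2/3})$, with an explicit $c$ that jumps at half-integer flux. We also show that the Lu-Yang supremum is always attained, find its exact asymptotics as $\lambda\downarrow-a^2$, and deduce symmetry breaking. Finally, we extend the inequality to arbitrary magnetic potentials.
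\end{abstract}

\maketitle

\section{Introduction}

In dimension $n\ge3$, Hardy's inequality bounds $\int|u|^2|x|^{-2}dx$ by the Dirichlet integral. In the plane this bound fails, but a magnetic field can restore it. Consider the Aharonov-Bohm potential
\[
\A=\frac{a}{|x|^2}(x_2,-x_1),\qquad \nabla_{\A}=\nabla+i\A .
\]
After a gauge transformation and, if necessary, a complex conjugation, we may assume $0\le a\le\frac12$. For complex-valued $u$ put
\begin{gather*}
N(u)=\int_{\R^2}\frac{|u|^2}{|x|^2}dx,\qquad
Q_\lambda(u)=\int_{\R^2}|\nabla_{\A}u|^2dx+\lambda N(u),\\
D(u)=Q_{-a^2}(u),
\end{gather*}
and let $\HH$ be the completion of $C_0^\infty(\R^2\setminus\{0\})$ in the norm $Q_1^{1/2}$. Laptev and Weidl \cite{lw} proved that $D(u)\ge0$ and that the constant $a^2$ is sharp. For $\lambda>-a^2$ and $p>2$, Bonheure, Dolbeault, Esteban, Laptev and Loss \cite{bdell} studied the best constant in the magnetic Hardy-Sobolev inequality
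\begin{equation}\label{HS}
Q_\lambda(u)\ge\mu_p(\lambda)\Big(\int_{\R^2}\frac{|u|^p}{|x|^2}dx\Big)^{2/p},\qquad u\in\HH .
\end{equation}
The limiting case $p\to\infty$ is an exponential inequality of the type found by Trudinger \cite{t} and Moser \cite{mo}. Set
\[
S(a,\lambda)=\sup\Big\{\int_{\R^2}\frac{e^{4\pi|u|^2}-1}{|x|^2}dx:\ u\in\HH,\ Q_\lambda(u)\le1\Big\}.
\]

\begin{theorem}[Lu and Yang \cite{ly}]\label{thLY}
If $0\le a\le\frac12$ and $\lambda>-a^2$, then $S(a,\lambda)$ is finite. The exponent $4\pi$ cannot be increased.
\end{theorem}

This theorem does not say how large $S(a,\lambda)$ is, whether it is attained, or what survives at $\lambda=-a^2$, where the constraint is the Laptev-Weidl deficit $D(u)$ itself. We address all three questions by means of the quantity
\[
\rho=\rho(a,\lambda)=\frac1{\sqrt{\lambda+a^2}}+\sum_{n\in\Z\setminus\{0\}}\Big(\frac1{\sqrt{(n-a)^2+\lambda}}-\frac1{|n|}\Big).
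\]
It is $4\pi$ times the Robin constant of $Q_\lambda$ in logarithmic coordinates. With an absolute bound on the error,
\begin{equation}\label{rho}
\rho=\frac1{\sqrt{\lambda+a^2}}+\frac1{\sqrt{\lambda+(1-a)^2}}-\ln(1+\lambda+a^2)+O(1).
\end{equation}

Our first result is a maximal form of Theorem \ref{thLY}.

\begin{theorem}\label{thmax}
There is an absolute constant $C$ such that, for all $0\le a\le\frac12$ and all $u\in\HH\setminus\{0\}$,
\[
\int_{\R^2}\ \sup_{\lambda>-a^2}\Big\{e^{-\rho(a,\lambda)}\Big(e^{4\pi|u(x)|^2/Q_\lambda(u)}-1\Big)\Big\}\frac{dx}{|x|^2}\le C .
\]
\end{theorem}

By Theorem \ref{thext} below, the weight $e^{-\rho}$ is optimal up to an absolute factor. Since $\lambda$ may now depend on $x$, we can reach the endpoint.

\begin{theorem}\label{thend}
Let $m=1$ if $0\le a<\frac12$, and $m=2$ if $a=\frac12$.

\emph{(i)} There is a constant $C_a$ such that every $u\in\HH$ with $D(u)\le1$ satisfies
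\[
\int_{\R^2}\frac{e^{4\pi|u|^2}-1}{\exp\big(3(\pi m^2N(u)|u|^2)^{1/3}\big)}\frac{dx}{|x|^2}\le C_a\big(1+N(u)\big).
\]

\emph{(ii)} Let $N_0>0$ and let $F:[0,\infty)\to[0,\infty)$ be nondecreasing. Then
\[
\sup\Big\{\int_{\R^2}\frac{F(|u|)}{|x|^2}dx:\ u\in\HH,\ D(u)\le1,\ N(u)\le N_0\Big\}<\infty
\]
if and only if $F(t)=O(t^2)$ as $t\to0$ and
\[
F(t)=O\Big(\exp\big(4\pi t^2-3(\pi m^2N_0t^2)^{1/3}\big)\Big)\qquad\text{as }t\to\infty .
\]
\end{theorem}

\begin{remark}
For Lebesgue measure on $\R^2$ and the constraint $\|\nabla u\|_2\le1$, Ibrahim, Masmoudi and Nakanishi \cite{imn} showed that the exact growth is $e^{4\pi t^2}/t^2$; see \cite{imns,mq} for refinements and extensions. In Theorem \ref{thend} no polynomial denominator suffices, even when $a=0$. Part (ii) shows that the power $\frac23$ and its coefficient are sharp, and that no further unbounded factor can be inserted.
\end{remark}

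Next we turn to the best constant in Theorem \ref{thLY}.

\begin{theorem}\label{thext}
For all $0\le a\le\frac12$ and $\lambda>-a^2$, the supremum $S(a,\lambda)$ is attained, and
\[
\pi e^{1+\rho(a,\lambda)}<S(a,\lambda)\le Ce^{\rho(a,\lambda)}
\]
with an absolute constant $C$. Moreover, uniformly in $a$,
\[
S(a,\lambda)=\big(1+o(1)\big)\,\pi e^{1+\rho(a,\lambda)}\qquad\text{as }\lambda\downarrow-a^2 .
\]
\end{theorem}

For $0<a<\frac12$ and $\lambda$ near $-a^2$, inequality \eqref{HS} has radial optimizers \cite{bdell}. The exponential problem behaves in the opposite way.

\begin{corollary}\label{cosym}
Let $0<a\le\frac12$. If $\lambda>-a^2$ is sufficiently close to $-a^2$, then no extremal of $S(a,\lambda)$ has radial modulus.
\end{corollary}

Lu and Yang also proved that $p\mu_p(\lambda)\to8\pi e$. We find the next term, which is the first to depend on $a$ and $\lambda$.

\begin{corollary}\label{comu}
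For fixed $0\le a\le\frac12$ and $\lambda>-a^2$, as $p\to\infty$,
\[
\mu_p(\lambda)=\frac{8\pi e}{p}\Big(1-\frac{2(1+\ln\pi+\rho(a,\lambda))}{p}+o\Big(\frac1p\Big)\Big).
\]
\end{corollary}

Finally, finiteness of the supremum needs no hypothesis on the structure of the field.

\begin{theorem}\label{thgen}
Let $\Omega\subset\R^2\setminus\{0\}$ be open and nonempty, and define $Q_\lambda$ with an arbitrary $\A\in L^2_{\rm loc}(\Omega,\R^2)$. Let $\Lambda$ be the infimum of $Q_0(u)/N(u)$ over $C_0^\infty(\Omega)\setminus\{0\}$. Then
\[
\sup\Big\{\int_\Omega\frac{e^{4\pi|u|^2}-1}{|x|^2}dx:\ u\in C_0^\infty(\Omega),\ Q_\lambda(u)\le1\Big\}<\infty
\]
if and only if $\lambda>-\Lambda$.
\end{theorem}

We do not obtain a closed formula for $S(a,\lambda)$ at fixed $\lambda$, nor a classification of the extremals.

Without a magnetic field, extremals were found by Carleson and Chang \cite{cc} on the disk, by Flucher \cite{fl} on bounded domains, by Ruf \cite{ruf} on the plane, and by Battaglia and Mancini \cite{bm} on a strip. We follow their scheme of comparing the supremum with the levels at which compactness can fail. The role of the Robin function goes back to \cite{fl}. For inequalities with an electric potential, see \cite{tin,wy}.

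Several other ideas are borrowed. The passage to the cylinder is used in \cite{bdell,ly}. Lemma \ref{lmlevel} is a version, with a varying parameter, of the level set estimate in Adams' paper \cite{ad}. Optimizing a Green function over the spectral parameter is the method used in \cite{illz} for one-dimensional magnetic inequalities. We compute the concentration level from the logarithmic Hardy-Littlewood-Sobolev inequality. Iula and Mancini \cite{im} used the closely related Onofri inequality for this purpose, and Li and Sun \cite{ls} have developed a dual approach based on the Gibbs variational principle.

Section 2 contains the Green function estimates. Theorems \ref{thmax} and \ref{thend} are proved in Sections 3 and 4, Theorem \ref{thext} and its corollaries in Section 5, and Theorem \ref{thgen} in Section 6. The proofs do not use Theorem \ref{thLY}.

\section{Notations and preliminaries}

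Constants $C$, $c$ and $O(1)$ are absolute, unless a dependence is indicated or the parameters are declared fixed. We write $\kappa=\sqrt{\lambda+a^2}$.

\subsection{The cylinder}
Let $X=\R\times\mathbb S^1$, with points $z=(w,\theta)$, $|\theta|\le\pi$, and $|z|^2=w^2+\theta^2$. A ball of radius $r$ in $X$ has measure at most $\min\{\pi r^2,4\pi r\}$. The substitution
\[
U(z)=\sqrt{4\pi}\,u(e^{w+i\theta})
\]
identifies $\HH$ with $H^1(X)$ and $|x|^{-2}dx$ with $dz$. We have $\|U\|_2^2=4\pi N(u)$, and for $\kappa\ge0$
\begin{align*}
q_\kappa(U):={}&\frac1{4\pi}\int_X\big(|\partial_wU|^2+|(\partial_\theta-ia)U|^2+\lambda|U|^2\big)dz\\
={}&Q_\lambda(u)=D(u)+\kappa^2N(u).
\end{align*}
Note that $D(u)\ge\frac1{4\pi}\|\partial_wU\|_2^2>0$ if $u\ne0$.

For $\kappa>0$ put $\omega_n=(n^2-2an+\kappa^2)^{1/2}$ and
\begin{equation}\label{psi}
\psi(\omega,w)=\frac{e^{-\omega|w|}}{\omega}=\frac1\pi\int_\R\frac{e^{i\xi w}}{\xi^2+\omega^2}d\xi .
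\end{equation}
The Green function of $q_\kappa$ is
\[
g(z)=\sum_{n\in\Z}\psi(\omega_n,w)e^{in\theta}\in L^2(X).
\]
This means that $q_\kappa(U,g*\phi)=\langle U,\phi\rangle$ for $\phi\in L^2(X)$. Hence
\begin{equation}\label{CS}
|\langle U,\phi\rangle|^2\le q_\kappa(U)I(\phi),\qquad I(\phi):=\langle g*\phi,\phi\rangle=q_\kappa(g*\phi).
\end{equation}

\subsection{The logarithmic Hardy-Littlewood-Sobolev inequality}
Carlen and Loss \cite{cl} and Beckner \cite{be} proved that every bounded, compactly supported probability density $f$ on $\R^2$ satisfies
\[
-\iint\ln|x-x'|^2f(x)f(x')\,dx\,dx'\le\int f\ln f\,dx+1+\ln\pi .
\]
Define
\[
k(z)=-\ln(2\cosh w-2\cos\theta)=-|w|+\sum_{n\ne0}\psi(|n|,w)e^{in\theta},
\]
so that $k(z)=-\ln|z|^2+O(|z|^2)$ near $0$. Let $f$ be a bounded, compactly supported probability density on $X$. Apply the inequality to $e^{-2w}f(w,\theta)$, viewed as a function of $x=e^{w+i\theta}$. Since $|x-x'|^2=e^{w+w'-k(z-z')}$, the term $-2\int fw$ appears on both sides, and we get
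\begin{equation}\label{HLS}
\iint k(z-z')f(z)f(z')\,dz\,dz'\le\int_X f\ln f\,dz+1+\ln\pi .
\end{equation}

\subsection{Estimates of the Green function}
Let $g^0$, $\rho^0$ and $\nu_n=(n^2+\kappa^2)^{1/2}$ denote $g$, $\rho$ and $\omega_n$ for $a=0$ and the same $\kappa$.

\begin{lemma}\label{lmG}
Formula \eqref{rho} holds, and so do the following statements.
\begin{enumerate}
\item[(a)] $\rho-\rho^0\ge\omega_1^{-1}+\omega_{-1}^{-1}-2\nu_1^{-1}$.
\item[(b)] $|g(z)|\le\rho+\ln(\kappa^2+|z|^{-2})+C$ for all $z\ne0$.
\item[(c)] $|g(z)|\le k(z)+\rho+o(1)$ as $\kappa\to0$, uniformly in $a$ and in $z$ in bounded sets.
\item[(d)] If $\kappa\le K$ and $0<|z|\le1$, then
\[
|g(z)-k(z)-\rho|\le C_K(|z|^{1/2}+|z|/\kappa).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{psi},
\begin{equation}\label{mono}
0\le\psi(\omega,w)-\psi(\omega',w)\le\frac1\omega-\frac1{\omega'}\qquad(0<\omega\le\omega').
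\end{equation}
For $n\ge1$ set
\begin{align*}
d_n(w)&=\psi(\omega_n,w)+\psi(\omega_{-n},w)-2\psi(\nu_n,w),\\
r_n(w)&=\psi(\nu_n,w)-\psi(\omega_{-n},w).
\end{align*}
Then
\[
g=g^0+2i\sum_{n\ge1}r_n\sin n\theta+\sum_{n\ge1}d_ne^{in\theta},\qquad \rho-\rho^0=\sum_{n\ge1}d_n(0).
\]
Since $\omega_n^2+\omega_{-n}^2=2\nu_n^2$, convexity and \eqref{psi} show that $d_n$ is the Fourier transform of a nonnegative function. Thus $|d_n(w)|\le d_n(0)$, and (a) follows. We also have $\nu_{n-1}\le\omega_n\le\nu_n\le\omega_{-n}\le\nu_{n+1}$. By \eqref{mono} and telescoping,
\[
0\le\sum_{n\ge1}r_n\le1,\qquad 0\le\sum_{n\ge2}(\omega_n^{-1}-\nu_n^{-1})\le1.
\]
As $g^0$ is real, we conclude that
\begin{equation}\label{dom}
|g|\le\sqrt{(g^0)^2+4}+\rho-\rho^0,\qquad \rho=\rho^0+\omega_1^{-1}+O(1).
\end{equation}
Splitting the series for $\rho^0$ at $|n|=\kappa$ gives $\rho^0=\kappa^{-1}-\ln(1+\kappa^2)+O(1)$. This proves \eqref{rho}.

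By \eqref{dom}, it suffices to prove (b) for $a=0$. The method of images gives
\[
g^0(z)=2\sum_{j\in\Z}K_0\big(\kappa\sqrt{w^2+(\theta-2\pi j)^2}\big)>0,
\]
where $K_0$ is the modified Bessel function. It satisfies $2K_0(t)\le\ln(1+t^{-2})+C$ and decays exponentially. So for $\kappa\ge1$ we have $g^0\le\ln(1+\kappa^{-2}|z|^{-2})+C$, which is (b). For $\kappa\le1$, \eqref{mono} gives
\begin{equation}\label{small}
g^0=k+|w|+\psi(\kappa,w)+O(\kappa^2),\qquad\rho^0=\kappa^{-1}+O(\kappa^2).
\end{equation}
Put $t=\min\{|z|,\kappa^{-1}\}$. Then
\begin{gather*}
k+|w|=-\ln|1-e^{-|w|+i\theta}|^2\le\ln(1+t^{-2})+C,\\
\psi(\kappa,w)\le\kappa^{-1}-\tfrac12\min\{|w|,\kappa^{-1}\}\le\kappa^{-1}-\tfrac t2+C.
\end{gather*}
Since $\ln(1+t^2)-t/2\le C$, we get $g^0\le\rho^0+\ln t^{-2}+C$, and (b) follows.

Next, $0\le\psi(\kappa,w)+|w|-\kappa^{-1}\le\min\{|w|,\kappa w^2/2\}$. Hence \eqref{small} shows that, as $\kappa\to0$, we have $g^0=k+\rho^0+o(1)$ and $g^0\to\infty$ uniformly on bounded sets. Now \eqref{dom} gives (c).

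For (d), let $e_n(w)=\psi(\omega_n,w)-\psi(|n|,w)$. Then
\[
g-k-\rho=\big(\psi(\kappa,w)+|w|-\kappa^{-1}\big)+\sum_{n\ne0}\big(e_n(w)e^{in\theta}-e_n(0)\big).
\]
The first bracket and the term $n=1$ are $O(|z|+|z|/\kappa)$. For $n\ne0,1$ we have $\omega_n\ge|n|/\sqrt2$ and $|\omega_n-|n||\le C_K$. Hence $|e_n|\le C_Kn^{-2}$ and $|e_n'|\le C_K|n|^{-1}$. The $n$th term is therefore at most
\[
C_K\min\{n^{-2},|z|/|n|\}\le C_K|z|^{1/2}|n|^{-3/2}.\qedhere
\]
\end{proof}

With a large absolute constant $C_0$, define
\[
\Theta_\kappa=\frac{\exp(C_0+\kappa^{-1}+\omega_1^{-1})}{1+\kappa^2},\qquad L_\kappa(s)=\ln\frac{\Theta_\kappa}s .
\]
By \eqref{rho}, $ce^\rho\le\Theta_\kappa\le Ce^\rho$.

\begin{lemma}\label{lmL}
The constant $C_0$ can be chosen so that, whenever $0<s\le\kappa^{-2}$ and $E\subset X$ has measure $s$,
\begin{gather}
\sup_z\frac1s\int_E|g(z-z')|dz'\le L_\kappa(s),\label{avg}\\
L_\kappa(s)\ge\ln(\kappa^2\Theta_\kappa)\ge1+\tfrac12(\kappa^{-1}+\omega_1^{-1}),\label{low}\\
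L_{\kappa/8}(s)\le16L_\kappa(s).\label{doub}
\end{gather}
\end{lemma}

\begin{proof}
We have $\kappa^2+|z|^{-2}\le s^{-1}(1+s|z|^{-2})$. By rearrangement,
\[
\frac1s\int_E\ln\Big(1+\frac s{|z-z'|^2}\Big)dz'\le\frac1s\int_0^s\ln\Big(1+\frac{\pi s}t\Big)dt=C.
\]
So \eqref{avg} follows from Lemma \ref{lmG}(b). Inequality \eqref{low} follows from $\ln(1+\kappa^{-2})\le\frac1{2\kappa}+C$. Replacing $\kappa$ by $\kappa/8$ divides $\omega_1$ by at most $8$. Therefore, by \eqref{low},
\[
L_{\kappa/8}(s)-L_\kappa(s)\le7(\kappa^{-1}+\omega_1^{-1})+\ln64\le14L_\kappa(s).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmax}}

Fix $U\ne0$ and write $N=N(u)$, $D=D(u)$ and $q_\kappa=D+\kappa^2N$. Let $y(s)$ be the non-increasing rearrangement of $|U|$, and define
\[
T(s,\kappa)=\frac{y(s)^2}{q_\kappa},\qquad\delta(s,\kappa)=L_\kappa(s)-T(s,\kappa).
\]
Since $sy(s)^2\le4\pi N$, we have
\begin{equation}\label{cheb}
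\kappa^2s\,T(s,\kappa)\le4\pi .
\end{equation}
In particular, $T(s,\kappa)>4\pi$ forces $s\le\kappa^{-2}$.

Choose a set $E_s$ of measure $s$ on which $|U|\ge y(s)$. Let $\sigma=U/|U|$, with $\sigma=1$ where $U=0$, and put $\phi_s=s^{-1}\sigma1_{E_s}$. Then $\langle U,\phi_s\rangle\ge y(s)$.

\begin{lemma}\label{lmtwo}
For $0<s'\le s\le\kappa^{-2}$ and $0\le\beta\le1$,
\begin{equation}\label{two}
\big((1-\beta)y(s)+\beta y(s')\big)^2\le q_\kappa\Big(L_\kappa(s)+\beta^2\ln\frac s{s'}\Big).
\end{equation}
In particular, $\delta(s,\kappa)\ge0$.
\end{lemma}

\begin{proof}
By \eqref{avg}, both $I(\phi_s)$ and $|\langle g*\phi_s,\phi_{s'}\rangle|$ are at most $L_\kappa(s)$, while $I(\phi_{s'})\le L_\kappa(s)+\ln(s/s')$. Apply \eqref{CS} to $(1-\beta)\phi_s+\beta\phi_{s'}$.
\end{proof}

The next lemma says that $U$ nearly saturates the bound $\delta\ge0$ on at most two scales, even if $\kappa$ varies with $s$.

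\begin{lemma}\label{lmlevel}
Let $h\ge1$, and consider the pairs $(s,\kappa)$ with $T(s,\kappa)>4\pi$ and $\delta(s,\kappa)\le h$. Call such a pair high if $T(s,\kappa)\ge1000h$, and low otherwise. For each of the two types, the values of $\ln s$ lie in an interval of length at most $Ch$.
\end{lemma}

\begin{proof}
\emph{Step 1: a high pair satisfies $D\le q_\kappa\le64D$.} For such a pair, $T\ge L_\kappa(s)/2$. By Lemma \ref{lmtwo} and \eqref{doub},
\[
\tfrac12q_\kappa L_\kappa(s)\le y(s)^2\le q_{\kappa/8}L_{\kappa/8}(s)\le16\Big(D+\frac{q_\kappa}{64}\Big)L_\kappa(s).
\]
This gives the claim.

\emph{Step 2: high pairs.} Let $(s,\kappa)$ and $(s',\kappa')$ be high, with $\Delta=\ln(s/s')>h$. Write $y=y(s)$ and $y'=y(s')\ge y$. Taking $\beta=\sqrt{h/\Delta}$ in \eqref{two} gives $(y+\beta(y'-y))^2\le y^2+2hq_\kappa$. Hence $y(y'-y)\le q_\kappa\sqrt{h\Delta}$. As $y^2\ge1000hq_\kappa$, it follows that
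\[
y'^2-y^2=2y(y'-y)+(y'-y)^2\le q_\kappa\Big(2\sqrt{h\Delta}+\frac\Delta{1000}\Big).
\]
By Step 1, $T(s,\kappa')\ge T(s,\kappa)/64>4\pi$. So $s\le\kappa'^{-2}$, and Lemma \ref{lmtwo} gives $y^2\le q_{\kappa'}L_{\kappa'}(s)$. Therefore
\[
y'^2\ge q_{\kappa'}\big(L_{\kappa'}(s)+\Delta-h\big)\ge y^2+q_{\kappa'}(\Delta-h).
\]
Since $q_\kappa\le64q_{\kappa'}$, we obtain $\Delta-h\le64(2\sqrt{h\Delta}+\Delta/1000)$. Thus $\Delta\le Ch$.

\emph{Step 3: low pairs.} Let $s_0=\min\{1,N/D\}$. For a low pair, $L_\kappa(s)\le1001h$. By \eqref{low},
\[
s\le\kappa^{-2}\le Ch^2,\qquad\kappa^2s=\kappa^2\Theta_\kappa e^{-L_\kappa(s)}\ge e^{-1001h}.
\]
Also $4\pi D\le y(s)^2\le4\pi N/s$. Hence $s\le Ch^2s_0$.

For the lower bound, note that $sy(s)^2\ge s\kappa^2N\ge e^{-1001h}N$. The Gagliardo-Nirenberg inequality on $X$ gives
\[
sy(s)^4\le\|U\|_4^4\le C\|U\|_2^2\|U\|_{H^1}^2\le CN(D+N).
\]
Thus $s=(sy(s)^2)^2/(sy(s)^4)\ge ce^{-2002h}s_0$. The two bounds confine $\ln s$ to an interval of length at most $Ch$.
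\end{proof}

\textbf{Proof of Theorem \ref{thmax}.}
By equimeasurability, it suffices to bound
\[
\int_0^\infty\sup_{\kappa>0}\frac{e^{T(s,\kappa)}-1}{\Theta_\kappa}\,ds .
\]
If $T(s,\kappa)\le4\pi$, the quotient is at most $Cy(s)^2/(N\kappa^2\Theta_\kappa)\le Cy(s)^2/N$, by \eqref{low}. The last function has integral $4\pi C$.

If $T(s,\kappa)>4\pi$, the quotient is at most $e^{-\delta_*(s)}/s$, where
\[
\delta_*(s)=\inf\{\delta(s,\kappa):T(s,\kappa)>4\pi\}\in[0,\infty].
\]
By Lemma \ref{lmlevel}, the set $\{\delta_*<j\}$ has $ds/s$ measure at most $Cj$ for each integer $j\ge1$. Hence
\[
\int_0^\infty e^{-\delta_*(s)}\frac{ds}s\le C\sum_{j\ge1}je^{1-j}<\infty.
\]
This proves the theorem. \qed

\section{Proof of Theorem \ref{thend}}

In this section $a$ is fixed, and constants may depend on it. The number $m$ counts the indices $n$ with $\omega_n=\kappa$. By \eqref{rho}, $\rho\le m/\kappa+C$ for all $\kappa>0$, and $\rho=m/\kappa+O(1)$ for $\kappa\le1$.

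\medskip
\textbf{Proof of (i).}
Let $N=N(u)>0$. The set $\{|u|<1\}$ contributes at most $e^{4\pi}N$. At a point where $t=|u(x)|\ge1$, choose $\lambda$ so that $\kappa^3=m/(8\pi Nt^2)$. Then
\[
\frac{4\pi t^2}{Q_\lambda(u)}\ge\frac{4\pi t^2}{1+\kappa^2N}\ge4\pi t^2(1-\kappa^2N)=4\pi t^2-\frac m{2\kappa},
\]
and $\frac{3m}{2\kappa}=3(\pi m^2Nt^2)^{1/3}$. Consequently,
\begin{align*}
\exp\big(4\pi t^2-3(\pi m^2Nt^2)^{1/3}\big)&\le e^{-m/\kappa}e^{4\pi t^2/Q_\lambda(u)}\\
&\le1+Ce^{-\rho}\big(e^{4\pi t^2/Q_\lambda(u)}-1\big).
\end{align*}
The set $\{|u|\ge1\}$ has $|x|^{-2}dx$ measure at most $N$. Theorem \ref{thmax} now gives (i). \qed

\medskip
\textbf{Proof of (ii).}
Sufficiency follows from (i). For necessity, suppose that the supremum is finite.

Fix $\chi\in C_0^\infty(\R)$ with $\chi=1$ on $[0,1]$. For small $t$, take $u=t\chi(w/l)$, where $l=N_0/(2\pi t^2\|\chi\|_2^2)$. Then $N(u)=N_0$ and $D(u)\to0$ as $t\to0$. The integral of $F(|u|)$ is at least $2\pi lF(t)$, so $F(t)=O(t^2)$.

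For large $t$, put $\tau=4\pi t^2$ and $\ell=(2N_0\tau/m)^{1/3}$. Then $\frac32m\ell=3(\pi m^2N_0t^2)^{1/3}$. With a constant $C_1$ to be chosen, define $\kappa$ and $r$ by
\[
\kappa^{-1}=\ell-1,\qquad\ln r^{-2}=\tau-\tfrac32m\ell+C_1 .
\]
For large $t$ we have $2r\le\kappa^2\le1$. Let $\phi=(\pi r^2)^{-1}1_{\{|z|<r\}}$ and $W=g*\phi$. In the next three displays, $O(1)$ is independent of $C_1$. By Lemma \ref{lmG}(d),
\[
W(z)=\ln r^{-2}+\rho+O(1)=\tau-\tfrac12m\ell+C_1+O(1)\qquad(|z|<r).
\]
The same formula holds for $q_\kappa(W)=\langle W,\phi\rangle$. The Fourier transform of $\phi$ satisfies $1-r^2(\xi^2+n^2)\le|\widehat\phi(\xi,n)|^2\le1$. So Plancherel's theorem gives
\[
\frac{\|W\|_2^2}{4\pi}=\frac1\pi\sum_{n\in\Z}\int_\R\frac{|\widehat\phi(\xi,n)|^2}{(\xi^2+\omega_n^2)^2}d\xi=\frac m{2\kappa^3}+O(1).
\]
Hence
\[
q_0(W)=q_\kappa(W)-\kappa^2\frac{\|W\|_2^2}{4\pi}=\tau-m\ell+C_1+O(1).
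\]

Let $u$ correspond to $U=W/\sqrt{q_0(W)}$, so that $D(u)=1$. On $\{|z|<r\}$ we have
\[
|U|^2\ge2|W|-q_0(W)\ge\tau+C_1-C .
\]
Fix $C_1\ge C$. Then $|u|\ge t$ on this ball. Since $\frac m2\ell^3=N_0\tau$, for large $t$ we also have
\[
N(u)=\frac{\frac m2(\ell-1)^3+O(1)}{\tau-m\ell+O(1)}=N_0\Big(1-\frac3\ell+O(\ell^{-2})\Big)<N_0.
\]
Thus $u$ is admissible, and $\pi r^2F(t)$ is bounded. This is the required estimate. \qed

\section{Proof of Theorem \ref{thext}}

Write $q=q_\kappa$ and $\J(U)=\int_X(e^{|U|^2}-1)dz$, so that $S=S(a,\lambda)=\sup\{\J(U):q(U)=1\}$. Theorem \ref{thmax} gives $S\le Ce^\rho$. We begin with two strict lower bounds.

\begin{lemma}\label{lmtest}
We have $S>4\pi\kappa^{-2}$ and $S>\pi e^{1+\rho}$.
\end{lemma}

\begin{proof}
Here $a$ and $\kappa$ are fixed. Take a real $\chi\in C_0^\infty(\R)$ with $\|\chi\|_2=1$, and let $U$ be the multiple of $\chi(tw)$ with $q(U)=1$. As $t\to0$,
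\[
\|U\|_2^2=\frac{4\pi}{\kappa^2+t^2\|\chi'\|_2^2},\qquad\|U\|_4^4\ge ct.
\]
Since $\J(U)\ge\|U\|_2^2+\frac12\|U\|_4^4$, the first bound follows.

For the second, let $b(x)=\pi^{-1}(1+|x|^2)^{-2}$ on $\R^2$. We have $\int\ln|x-x'|^2b(x')dx'=\ln(1+|x|^2)$ and $\int b\ln(1+|x|^2)dx=1$. Therefore
\[
\iint\ln|x-x'|^2b(x)b(x')\,dx\,dx'=1,\qquad\int b\ln b=-2-\ln\pi .
\]
For small $\epsilon$, let $B=\{|z|<\sqrt\epsilon\}\subset X$. The function
\[
f_\epsilon(z)=(1+\epsilon)\epsilon^{-2}b(z/\epsilon)1_B(z)
\]
is a probability density. Truncating $b$ changes the two integrals above by $O(\epsilon\ln\frac1\epsilon)$. With Lemma \ref{lmG}(d), this gives
\begin{equation}\label{bubble}
\begin{split}
I(f_\epsilon)&=\ln\epsilon^{-2}+\rho-1+O(\epsilon^{1/4}),\\
\int f_\epsilon\ln f_\epsilon&=\ln\epsilon^{-2}-2-\ln\pi+O(\epsilon^{1/4}).
\end{split}
\end{equation}
Let $U_\epsilon=g*f_\epsilon/\sqrt{I(f_\epsilon)}$. Then $q(U_\epsilon)=1$ and $\langle U_\epsilon,f_\epsilon\rangle=\sqrt{I(f_\epsilon)}$. By the Jensen and Cauchy-Schwarz inequalities,
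\begin{align*}
\ln\int_Be^{|U_\epsilon|^2}&\ge\int f_\epsilon|U_\epsilon|^2-\int f_\epsilon\ln f_\epsilon\\
&\ge I(f_\epsilon)-\int f_\epsilon\ln f_\epsilon=\rho+1+\ln\pi+O(\epsilon^{1/4}).
\end{align*}
Since $g*f_\epsilon\to g$ in $L^2$, we also have $\int_{X\setminus B}|U_\epsilon|^2\ge c/\ln\frac1\epsilon$. Hence, for small $\epsilon$,
\[
\J(U_\epsilon)\ge\pi e^{1+\rho}-C\epsilon^{1/4}+\frac c{\ln(1/\epsilon)}>\pi e^{1+\rho}.\qedhere
\]
\end{proof}

For $q(U)=1$, $h\ge1$ and $R\ge1000h$, define
\[
\Sigma=\Sigma(U,R,h)=\{s:\ y(s)^2>R,\ \delta(s,\kappa)\le h\}.
\]
We have $e^{y(s)^2}=\Theta_\kappa e^{-\delta(s,\kappa)}/s$. Applying Lemma \ref{lmlevel} at the levels $h+1,h+2,\dots$ gives
\begin{equation}\label{tail}
\int_{\{|U|^2>R\}}e^{|U|^2}dz\le\int_\Sigma e^{y(s)^2}ds+Che^{-h}e^\rho .
\end{equation}

\begin{lemma}\label{lmconc}
Suppose that either $(a_j,\kappa_j)$ is constant or $\kappa_j\to0$. Let $q(U_j)=1$ for these parameters, and let $R_j\to\infty$. Then
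\[
\limsup_{j\to\infty}\ e^{-\rho_j}\int_{\{|U_j|^2>R_j\}}e^{|U_j|^2}dz\le\pi e .
\]
\end{lemma}

\begin{proof}
Fix $h\ge1$ and $0<\eta<\frac12$, and drop the index $j$. By \eqref{tail}, it suffices to show that
\begin{equation}\label{goal}
\int_\Sigma e^{y^2}ds\le\frac{\pi e+o(1)}{1-\eta}\,e^\rho .
\end{equation}
We may assume that the left side is at least $e^\rho$. Pick $s\in\Sigma$ and put $L=L_\kappa(s)\ge R$. By Lemma \ref{lmlevel}, $|y^2-L|\le C_h$ on $\Sigma$. Let
\[
E=\{z:\ \big||U(z)|^2-L\big|\le C_h\},\qquad J=\int_Ee^{|U|^2}dz\ge\int_\Sigma e^{y^2}ds .
\]
The oscillation of $|U|$ on $E$ is at most $C_hL^{-1/2}=o(1)$. So for every bounded probability density $f$ supported in $E$, inequality \eqref{CS} with $\phi=\sigma f$ gives
\begin{equation}\label{var}
\begin{split}
L-C_h\le\int f|U|^2&\le\Big(\int f|U|\Big)^2+o(1)\\
&\le\iint|g(z-z')|f(z)f(z')\,dz\,dz'+o(1).
\end{split}
\end{equation}

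We first locate the mass of $f=J^{-1}e^{|U|^2}1_E$. Since $J\ge e^\rho$, we have $f\le C_h/s$. Consequently,
\[
\iint\ln\Big(1+\frac s{|z-z'|^2}\Big)f(z)f(z')\,dz\,dz'\le C_h .
\]
By Lemma \ref{lmG}(b) and \eqref{cheb},
\[
|g(z)|\le L+C+\ln\Big(\frac{4\pi}R+\frac s{|z|^2}\Big).
\]
For $M>1$, let $P$ be the $f\otimes f$ measure of the set $\{|z-z'|>M\sqrt s\}$. The last two displays and \eqref{var} give
\[
-P\ln\Big(\frac{4\pi}R+\frac1{M^2}\Big)\le C_h .
\]
Choose $M=M(h,\eta)$ so that $P\le\eta$ for large $j$. By Fubini's theorem, some ball $B$ of radius $M\sqrt s$ satisfies $\int_Bf\ge1-\eta$.

We claim that
\begin{equation}\label{sharpk}
|g(z-z')|\le k(z-z')+\rho+o(1)\qquad(z,z'\in B).
\end{equation}
If the parameters are constant, then $s=\Theta_\kappa e^{-L}\to0$, and Lemma \ref{lmG}(d) applies. If $\kappa\to0$, we use the linear volume growth of $X$:
\[
\frac12\le\int_Bf\le\frac{C_h}s\cdot4\pi M\sqrt s .
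\]
So $s$ is bounded, and Lemma \ref{lmG}(c) applies. This proves \eqref{sharpk}.

Finally, let $J'=\int_{E\cap B}e^{|U|^2}\ge(1-\eta)J$ and $f'=e^{|U|^2}1_{E\cap B}/J'$. By \eqref{var}, \eqref{sharpk} and \eqref{HLS},
\[
\ln J'=\int f'|U|^2-\int f'\ln f'\le\rho+1+\ln\pi+o(1).
\]
This gives \eqref{goal}.
\end{proof}

\textbf{Proof of Theorem \ref{thext}.}
The two-sided bound has been proved. If $q(U)=1$, then
\begin{equation}\label{bulk}
\int_{\{|U|^2\le R\}}(e^{|U|^2}-1)dz\le e^R\|U\|_2^2\le4\pi\kappa^{-2}e^R .
\end{equation}
For $R=1/(2\kappa)$, this is $o(e^\rho)$ as $\kappa\to0$, by \eqref{rho}. Lemmas \ref{lmtest} and \ref{lmconc} now give the asymptotic formula, uniformly in $a$.

It remains to prove attainment. Fix $a$ and $\kappa$, and let $q(U_j)=1$ with $\J(U_j)\to S$.

\emph{Step 1: $\inf_j\|U_j\|_2>0$.} Otherwise, along a subsequence, we can choose $R_j\to\infty$ with $e^{R_j}\|U_j\|_2^2\to0$. Then \eqref{bulk} and Lemma \ref{lmconc} give $S\le\pi e^{1+\rho}$, contrary to Lemma \ref{lmtest}.

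\emph{Step 2: the tails are uniformly small.} Suppose that $q(U)=1$ and $s\in\Sigma(U,R,h)$. Put $L=L_\kappa(s)\ge R$ and $W=L^{-1/2}g*\phi_s$. Then $q(W)\le1$ and
\[
q(U,W)\ge\frac{y(s)}{\sqrt L}\ge\frac{y(s)^2}L\ge1-\frac hL .
\]
So $q(U-W)\le2h/L$. Also $\|W\|_2\le L^{-1/2}\|g\|_2$. It follows that $\|U\|_2^2\le Ch/R$.

By Step 1, for each $h$ there is therefore an $R$ such that all the sets $\Sigma(U_j,R,h)$ are empty. By \eqref{tail}, $\int_{\{|U_j|^2>R\}}e^{|U_j|^2}\to0$ as $R\to\infty$, uniformly in $j$. On the set $\{|U_j|^2\le R\}$ we expand the exponential and use the bound on $\|U_j\|_2$. Thus for every $\epsilon>0$ there is an $n$ such that
\begin{equation}\label{poly}
\J(U_j)\le\sum_{l=1}^n\frac1{l!}\|U_j\|_{2l}^{2l}+\epsilon\qquad\text{for all }j.
\end{equation}

\emph{Step 3: compactness.} We use the argument of Lions \cite{li}. Suppose that $\sup_{l\in\Z}\|U_j\|_{L^2([l,l+1]\times\mathbb S^1)}\to0$. Summing the Sobolev inequality over these pieces shows that $U_j\to0$ in $L^p$ for $2<p<\infty$. Then \eqref{poly} gives $S\le4\pi\kappa^{-2}$, contrary to Lemma \ref{lmtest}.

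Hence, after translating in $w$ and passing to a subsequence, $U_j\to U\ne0$ weakly in $H^1(X)$ and almost everywhere. Put $\vartheta=q(U)\in(0,1]$, so that $q(U_j-U)\to1-\vartheta$. By strict convexity of the exponential, $\J(V)\le q(V)S$ whenever $q(V)\le1$, and the inequality is strict if $0<q(V)<1$. Applying the Brezis-Lieb lemma \cite{bl} to each term of \eqref{poly}, we obtain
\[
S\le\J(U)+\limsup_{j\to\infty}\J(U_j-U)+\epsilon\le\J(U)+(1-\vartheta)S+\epsilon .
\]
So $\J(U)\ge\vartheta S$. This forces $\vartheta=1$ and $\J(U)=S$. \qed

\medskip
\textbf{Proof of Corollary \ref{cosym}.}
We have $Q_\lambda(u)\ge\int_X\big(\big|\partial_w|u|\big|^2+\kappa^2|u|^2\big)dz$. So if an extremal has radial modulus, that modulus is admissible for $S(0,\kappa^2)$, and $S(a,\lambda)\le S(0,\kappa^2)$. But Theorem \ref{thext} and Lemma \ref{lmG}(a) give
\[
\liminf_{\kappa\to0}\ \ln\frac{S(a,\lambda)}{S(0,\kappa^2)}\ge\frac1{\sqrt{1-2a}}+\frac1{\sqrt{1+2a}}-2>0,
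\]
where the lower bound is $+\infty$ if $a=\frac12$. \qed

\medskip
\textbf{Proof of Corollary \ref{comu}.}
Let $M_p=\sup\{\|U\|_p^p:q(U)=1\}$, so that $\mu_p=4\pi M_p^{-2/p}$. It suffices to prove that
\begin{equation}\label{Mp}
M_p=\Big(\frac p{2e}\Big)^{p/2}\big(\pi e^{1+\rho}+o(1)\big).
\end{equation}
The set $\{|U|^2\le\sqrt p\}$ contributes at most $4\pi\kappa^{-2}p^{p/4}$, which is negligible. On its complement, use $t^p\le(p/2e)^{p/2}e^{t^2}$ and Lemma \ref{lmconc}. This gives the upper bound.

For the lower bound, take $f_\epsilon$ and $U_\epsilon$ from Lemma \ref{lmtest}, with $\epsilon^2=e^{\rho-1-p/2}$. By \eqref{bubble}, $I(f_\epsilon)^{p/2}=(p/2)^{p/2}(1+o(1))$. With $p'=p/(p-1)$,
\[
\|f_\epsilon\|_{p'}^p\le\frac{(1+\epsilon)^p}{\pi\epsilon^2}\Big(1+\frac2{p-1}\Big)^{1-p}=\frac{1+o(1)}{\pi e^2\epsilon^2}.
\]
H\"older's inequality gives $M_p\ge I(f_\epsilon)^{p/2}\|f_\epsilon\|_{p'}^{-p}$, and \eqref{Mp} follows. \qed

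\section{Proof of Theorem \ref{thgen}}

If $\lambda\le-\Lambda$, then $N(u)$ is unbounded on $\{Q_\lambda\le1\}$, so the supremum is infinite.

Let $\lambda>-\Lambda$. Constants may now depend on $\lambda$ and $\Lambda$. Regard $\Omega$ as a subset of $X$ and extend functions by zero. By conformal invariance, $Q_0$ is a magnetic Dirichlet form on this subset. Let $H\ge\Lambda$ be its Friedrichs operator in $L^2(\Omega,dz)$, and put $G=(H+1)^{-1}$.

Let $V=G\phi$. Test the equation $(H+1)V=\phi$ with $\chi V(|V|^2+\epsilon^2)^{-1/2}$, where $0\le\chi\in C_0^\infty(X)$. Taking real parts and letting $\epsilon\to0$ yields Kato's inequality \cite{ka}, namely $(-\Delta+1)|V|\le|\phi|$ on $X$. Hence
\[
4\pi|G\phi|\le g_1*|\phi|,
\]
where $g_1\in L^2(X)$ is the kernel $g$ for $a=0$ and $\kappa=1$. Moreover,
\[
(H+\lambda)^{-1}=G+G\mathcal BG,\qquad\mathcal B=(1-\lambda)(H+1)(H+\lambda)^{-1},
\]
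and $\mathcal B$ is bounded. Therefore
\[
4\pi\big|\langle(H+\lambda)^{-1}\phi,\phi'\rangle\big|\le\langle g_1*|\phi|,|\phi'|\rangle+C\|\phi\|_1\|\phi'\|_1 .
\]

Now normalize $Q_\lambda(u)=1$, and define $U$, $y$ and $\phi_s$ as in Sections 2 and 3. Use the last estimate for the functions $1_\Omega\phi_s$, together with \eqref{avg} for $g_1$. The proof of Lemma \ref{lmtwo} then gives \eqref{two} for $0<s'\le s\le1$, with $q_\kappa$ replaced by $1$ and $L_\kappa(s)$ by $L(s)=\ln(\Theta/s)$. Here $\Theta\ge1$ is a constant independent of $u$.

Put $\delta=L-y^2\ge0$. For $h\ge1$, consider those $s\le1$ with $\delta(s)\le h$. Where $y^2\ge1000h$, the computation in Step 2 of Lemma \ref{lmlevel}, with a single form, confines $\ln s$ to an interval of length $Ch$. Elsewhere, $0\le L(s)\le1001h$. Thus
\[
\int_0^1e^{y^2}ds=\Theta\int_0^1e^{-\delta}\frac{ds}s\le C .
\]
For $s>1$ we have $y(s)^2\le\|U\|_2^2\le4\pi/(\lambda+\Lambda)$. Hence
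\[
\int_1^\infty(e^{y^2}-1)ds\le C\|U\|_2^2\le C.
\]
Adding the two estimates proves the theorem. \qed

\end{document}
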